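\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\kk{{\Bbbk}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The size of projective modules]{Hecke algebras, symmetric groups, and the size of projective modules}
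\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the smallest nonzero projective module of the symmetric group $S_n$ in characteristic $p \le n$ has dimension $(n/p)^{n/2}$, up to a factor of $15^n$. The same holds for Hecke algebras of type $A$ over any field, with $p$ replaced by the quantum characteristic $e \ge 3$. We also show that the dimension of a projective module determines its number of Specht factors, and the dimension of its endomorphism algebra, up to an exponential factor. In characteristic zero the parameter $q=-1$ is an exception: there is a projective module of dimension $2^n$, and all decomposition numbers are at most $64^n$.
\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section{Introduction}

By work of Geissinger \cite{Gei77} and Zelevinsky \cite{Zel81}, the complex representations of all symmetric groups, or of all generic Hecke algebras $H_n(q)$ of type $A$, form a copy of the ring $\Sym$ of symmetric functions. Khovanov \cite{Kho14} and Licata and Savage \cite{LS13} lifted the action of the Heisenberg algebra on $\Sym$ to these module categories. In their actions, the $n$-th power of the creation functor takes the vacuum to the regular representation of $H_n(q)$, whose summands are the projective modules. In the semisimple case the indecomposable summands are the Specht modules $S^\lambda$. Their dimensions are given by the hook length formula, and range from $1$ to roughly $\sqrt{n!}$.

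Licata and Savage point to roots of unity as a case deserving further study. There, as for symmetric groups in characteristic $p$, there is no known analogue of the hook length formula for projective modules. Over $\C$ their characters can be computed recursively \cite{LLT96,Ari96}, but the recursion does not readily show how large they are. For a finite group, the dimension of a projective module is divisible by the order of a Sylow $p$-subgroup. Malle and Weigel \cite{MW08} determined the simple groups for which the projective cover of the trivial module attains this bound, and Zalesski \cite{Zal12} found stronger bounds for Chevalley groups in defining characteristic. For $S_n$ the Sylow bound is less than $2^n$. Lower bounds for \emph{simple} $S_n$-modules have been studied in detail (see \cite{KMT19} and its references), but we have not found in the literature the order of magnitude of the smallest projective module.

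The purpose of the present paper is to determine it. We show that, for all primes $p \le n$, the smallest nonzero projective module $P$ of $S_n$ in characteristic $p$ satisfies
\[
  15^{-n} \left( \frac{n}{p} \right)^{n/2} \le \dim P \le 15^{n} \left( \frac{n}{p} \right)^{n/2}.
\]
Thus, for fixed $p$ and up to an exponential factor, every projective module is at least as large as the \emph{largest} irreducible complex representation. The same estimate holds for Hecke algebras of quantum characteristic $e \ge 3$ over any field, with $e$ in place of $p$. Moreover, when the field and the parameter are fixed, every nonzero projective module $P$ satisfies
\[
  \dim \End(P) = \frac{(\dim P)^2}{n!} \, 2^{O(n)}.
\]

The lower bound and this last formula come from a theorem about the decomposition matrix. Call a partition of $n$ \emph{balanced} if its first row and first column have length $O(\sqrt{en})$. We prove that each row of the decomposition matrix is bounded above, entry by entry, by a sum of at most $C^n$ rows indexed by balanced partitions, where $C$ is an absolute constant. In particular, every simple module occurs in a balanced Specht module. The closest earlier result that we know is James's description of the Specht modules with a trivial submodule \cite[Theorem~24.4]{Jam78}. These include the rectangles with $p^a-1$ columns, so his result already places the trivial module of $S_n$ in a balanced Specht module for suitable $n$.

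The proof is short. Carter's irreducibility criterion, in the form due to James and Mathas \cite{JM97}, combines with James's regularization theorem \cite{Jam90} to let us replace certain diagrams with a few long columns by diagrams with rows that are $e-1$ times shorter. Using the induction product, we apply this to the long columns of an arbitrary diagram, then to its long rows, and so on. The process contracts when $e \ge 3$.

When $e=2$, the process does not contract. In positive characteristic this can be remedied by lifting $q$ to a root of unity of higher order. In characteristic zero the theorem is false, and we construct a projective module of dimension $2^n$. This module leads to the upper bound $64^n$ for all decomposition numbers of $H_n(-1)$. We have not been able to prove such an upper bound for the other parameters, so the size of the \emph{largest} indecomposable projective module remains open (see Conjecture~\ref{conj:upper}).

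The paper is organized as follows. Section~\ref{sec:defs} fixes notation and introduces a preorder on symmetric functions. Section~\ref{sec:folding} describes the operation that trades columns for rows. The main results are stated in Section~\ref{sec:main}, and their proof is completed in Section~\ref{sec:iteration}. Section~\ref{sec:minus-one} treats the parameter $q=-1$. Finally, Section~\ref{sec:groups} gives consequences for symmetric, alternating, and finite general linear groups.

\section{Hecke algebras and symmetric functions} \label{sec:defs}

In this section, we collect the facts about Hecke algebras and Schur functions that we need. Let $\kk$ be a field and let $q \in \kk^\times$. All modules are finite dimensional, and $n \ge 1$ in all estimates.

\subsection{Specht modules}

\begin{definition}[Hecke algebra]
The \emph{Hecke algebra} $H_n = H_n(q)$ is the $\kk$-algebra with generators $t_1,\dots,t_{n-1}$, subject to the braid relations and to $(t_i-q)(t_i+1)=0$. Its \emph{quantum characteristic} is the least $e \ge 2$ such that $1+q+\dots+q^{e-1}=0$.
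\end{definition}

We assume that such an $e$ exists. If $q=1$ and $\kk$ has characteristic $p$, then $H_n = \kk[S_n]$ and $e=p$.

For a partition $\lambda$, we write $\lambda'$ for its conjugate and $f^\lambda$ for the number of standard tableaux of shape $\lambda$. So $\lambda_1$ and $\lambda_1'$ are the lengths of the first row and the first column. Let $S^\lambda$ be the Specht module of Dipper and James \cite{DJ86}. It is defined over $\Z[q,q^{-1}]$ and has dimension $f^\lambda$. If $\mu$ is \emph{$e$-regular}, that is, if no nonzero part is repeated $e$ times, then $S^\mu$ has a simple head $D^\mu$. The $D^\mu$ are absolutely simple, and form a complete irredundant list of simple modules.

Let $G_0(H_n)$ be the Grothendieck group of the abelian category of $H_n$-modules. Induction and restriction make $\bigoplus_n G_0(H_n)$ a bialgebra. The following facts are standard \cite{Mat99,GP00}. The first two follow from the generic case by specialization, and the third is Brauer reciprocity.
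\begin{enumerate}
  \item[(F1)] The map $\Sym \to \bigoplus_n G_0(H_n)$ taking the Schur function $s_\lambda$ to $[S^\lambda]$ is a homomorphism of bialgebras.
  \item[(F2)] Twisting by the automorphism $t_i \mapsto q-1-t_i$ takes $[S^\lambda]$ to $[S^{\lambda'}]$.
  \item[(F3)] If $P$ is projective and $(P:\lambda) := \dim \Hom(P,S^\lambda)$, then $[P] = \sum_\lambda (P:\lambda) [S^\lambda]$.
\end{enumerate}
If $P$ is the projective cover of $D^\mu$, then $(P:\lambda)$ is the decomposition number $[S^\lambda:D^\mu]$. By (F3), we have
\begin{equation} \label{eq:dimensions}
  \dim P = \sum_\lambda (P:\lambda) f^\lambda, \qquad \dim \End(P) = \sum_\lambda (P:\lambda)^2.
\end{equation}
We put $\ch P = \sum_\lambda (P:\lambda) s_\lambda$. By (F1) and Frobenius reciprocity, $\ch$ takes the induction product of projective modules to the product in $\Sym$.

\subsection{A preorder on symmetric functions}

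\begin{definition}[Composition preorder]
For $x,y \in \Sym$, we write $x \preceq y$ if the image of $y-x$ in $\bigoplus_n G_0(H_n)$ is a nonnegative combination of classes of simple modules.
\end{definition}

Thus $s_\lambda \preceq s_\nu$ means that row $\lambda$ of the decomposition matrix is bounded above by row $\nu$. Let $\omega$ be the automorphism of $\Sym$ with $\omega(s_\lambda) = s_{\lambda'}$.

\begin{lemma} \label{lem:preorder}
Let $x,y \in \Sym$.
\begin{enumerate}
  \item If $y-x$ is Schur positive, then $x \preceq y$.
  \item If $x \preceq y$ and $z$ is Schur positive, then $xz \preceq yz$.
  \item If $x \preceq y$, then $\omega(x) \preceq \omega(y)$.
  \item If $s_\lambda \preceq \sum_\nu a_\nu s_\nu$ and $P$ is projective, then $(P:\lambda) \le \sum_\nu a_\nu (P:\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Part (2) follows from (F1), part (3) from (F2), and part (4) from the exactness of $\Hom(P,-)$.
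\end{proof}

\subsection{Counting Schur functions}

For a Schur positive $x \in \Sym$, let $\|x\|$ be the sum of its coefficients in the Schur basis. For a projective module $P$, we call $\|\ch P\|$ its \emph{number of Specht factors}. Put $A = \lfloor \sqrt{2n} \rfloor$, so that $\sqrt n \le A \le 2\sqrt n$.

\begin{lemma} \label{lem:counting}
Let $\beta$ and $\delta$ be partitions, and let $b \ge 0$.
\begin{enumerate}
  \item If $|\delta| \le n$, then $\|s_{(b)} s_\delta\|$ and $\|s_{(1^b)} s_\delta\|$ are at most $\binom{b+A}{A}$.
  \item If $|\beta|+|\delta|=n$, then $\|s_\beta s_\delta\| \le \binom{\beta_1+A}{A}^{\beta_1'}$.
  \item If $|\beta|+|\delta|=n$, then $\|s_\beta s_\delta\| \le 3^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition of size at most $n$ has at most $A$ distinct nonzero parts, so at most $A+1$ of its rows have an addable node. A horizontal strip is determined by the number of nodes that it adds to each of these rows. Part (1) now follows from Pieri's rule and conjugation. Part (2) follows from (1), since $\prod_i s_{(\beta_i)} - s_\beta$ is Schur positive.

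For (3), let $c$ be the coefficient of $s_\nu$ in $s_\beta s_\delta$. Comparing dimensions of restricted and of induced complex representations gives $c f^\beta f^\delta \le f^\nu$ and $c f^\nu \le \binom{n}{|\beta|} f^\beta f^\delta$. Hence $c \le 2^{n/2}$. There are at most $2^n$ partitions $\nu$, and $2\sqrt2 < 3$.
\end{proof}

\section{Folding Young diagrams} \label{sec:folding}

In this section and the next two, we assume that $e \ge 3$ or that $\kk$ has characteristic $p>0$. We set
\begin{equation} \label{eq:ell}
  \ell = \begin{cases} e & \text{if } e \ge 3, \\ 2p & \text{if } e=2, \end{cases}
  \qquad\qquad r = \ell-1 \ge 2.
\end{equation}
In all cases, $q$ is a root in $\kk$ of the cyclotomic polynomial $\Phi_\ell$. This is clear if $e \ge 3$ and $q \ne 1$. The remaining cases follow from the identities $\Phi_p(1)=p$ and $\Phi_{2p}(-1)=p$, valid for every prime $p$.

\subsection{Irreducible Specht modules}

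Let $\zeta \in \C$ be a primitive $\ell$-th root of unity. We write $S^\lambda_\zeta$ and $D^\mu_\zeta$ for the Specht modules and simple modules of the Hecke algebras over $\Q(\zeta)$ with parameter $\zeta$. We use two known results about them.

\begin{theorem}[{James--Mathas \cite[Theorem~4.15]{JM97}}] \label{thm:Carter}
Let $\mu$ be $\ell$-regular. Then $S^\mu_\zeta$ is irreducible if and only if, in each column of $\mu$, either all or none of the hook lengths are divisible by $\ell$.
\end{theorem}

The $k$-th \emph{ladder} is the set of nodes $(i,j)$, in row $i \ge 1$ and column $j \ge 1$, such that $i + r(j-1) = k$. Moving the nodes of a partition $\gamma$ as high as possible in their ladders produces an $\ell$-regular partition $\gamma^R$, the \emph{regularization} of $\gamma$.

\begin{theorem}[{James \cite[Theorem~6.21]{Jam90}}] \label{thm:regularization}
For every partition $\gamma$, the module $D_\zeta^{\gamma^R}$ is a composition factor of $S^\gamma_\zeta$.
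\end{theorem}

\begin{lemma} \label{lem:special}
Let $\gamma$ be a partition with $m \ge 1$ columns, of lengths
\[
  \gamma_j' = \ell a_j - r(j-1) \qquad (1 \le j \le m),
\]
where $a_1 \ge \dots \ge a_m$ are integers. Then the partition $\beta = \gamma^R$ satisfies
\[
  s_\gamma \preceq s_\beta, \qquad \beta_1 \le \lceil \gamma_1'/r \rceil, \qquad \beta_1' \le rm.
\]
\end{lemma}

\begin{proof}
The parts of $\gamma'$ are distinct, so $\gamma'$ is $\ell$-regular. Two hook lengths of $\gamma'$ lying in the same column, in rows $i$ and $j$, differ by
\[
  (\gamma_i'-i)-(\gamma_j'-j) = \ell (a_i-a_j-i+j).
\]
So $S_\zeta^{\gamma'}$ is irreducible by Theorem~\ref{thm:Carter}, and $S_\zeta^\gamma$ is irreducible by (F2). Theorem~\ref{thm:regularization} then gives $S_\zeta^\gamma \cong D_\zeta^\beta$. Hence $[S_\zeta^\beta]-[S_\zeta^\gamma]$ is the class of a module, namely the radical of $S_\zeta^\beta$.

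Since $\Phi_\ell(q)=0$, there is a ring homomorphism $\Z[\zeta] \to \kk$ taking $\zeta$ to $q$. The localization $\cO$ of $\Z[\zeta]$ at its kernel is either $\Q(\zeta)$ or a discrete valuation ring. Choosing $\cO$-lattices and extending scalars to $\kk$ defines the decomposition map on Grothendieck groups \cite[Chapter~7]{GP00}. This map is additive, takes classes of modules to classes of modules, and takes $[S_\zeta^\lambda]$ to $[S^\lambda]$. Therefore $s_\gamma \preceq s_\beta$.

The lowest node in column $j$ of $\gamma$ lies in ladder number $\ell a_j \le \ell a_1 = \gamma_1'$. So the node $(1,\beta_1)$ lies in one of the first $\gamma_1'$ ladders. This says that $1+r(\beta_1-1) \le \gamma_1'$, which is the bound on $\beta_1$. Finally, a ladder meets each column at most once, so it contains at most $m$ nodes of $\gamma$. The top node of a ladder lies in one of the first $r$ rows, and consecutive nodes of a ladder are $r$ rows apart. Hence $\beta$ has at most $rm$ rows.
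\end{proof}

\subsection{The folding move}

We now apply Lemma~\ref{lem:special} to the long columns of an arbitrary partition.

\begin{proposition} \label{prop:folding}
Let $\lambda$ be a partition of $n$, and let $T \ge \sqrt{rn}$ be a real number. There are partitions $\beta$ and $\delta$, with $|\beta|+|\delta|=n$, such that
\[
  s_\lambda \preceq s_\beta s_\delta, \qquad \beta_1 \le \lceil \lambda_1'/r \rceil, \qquad \beta_1' \le rn/T,
\]
and such that every $s_\nu$ occurring in $s_\beta s_\delta$ satisfies
\begin{equation} \label{eq:folding}
  \nu_1' \le 2T, \qquad \nu_1 \le \lambda_1 + \lceil \lambda_1'/r \rceil.
\end{equation}
\end{proposition}

\begin{proof}
Let $m$ be the number of columns of $\lambda$ of length greater than $T$. If $m=0$, take $\beta=\varnothing$ and $\delta=\lambda$. Otherwise, note that $mT \le n$, so that $rm \le rn/T \le T$. Define
\[
  \gamma_j' = \ell \lfloor \lambda_j'/\ell \rfloor - r(j-1) \qquad (1 \le j \le m).
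\]
These numbers are decreasing, and
\begin{equation} \label{eq:leftover}
  0 \le \lambda_j'-\gamma_j' \le rj \le T.
\end{equation}
In particular they are positive. So they are the column lengths of a partition $\gamma \subseteq \lambda$ to which Lemma~\ref{lem:special} applies. Let $\beta = \gamma^R$. The lemma gives the stated bounds on $\beta_1$ and $\beta_1'$.

Let $\delta$ be the partition whose column lengths are those of the skew diagram $\lambda/\gamma$, arranged in decreasing order. Then $\delta_1 \le \lambda_1$, and $\delta_1' \le T$ by \eqref{eq:leftover} and the definition of $m$. Fill each column of $\lambda/\gamma$ with $1,2,3,\dots$ from the top. This tableau is semistandard of content $\delta$, and each entry $k+1$ has an entry $k$ directly above it. It is therefore a Littlewood--Richardson tableau, and $s_\lambda$ occurs in $s_\gamma s_\delta$. By Lemmas~\ref{lem:preorder} and~\ref{lem:special},
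\[
  s_\lambda \preceq s_\gamma s_\delta \preceq s_\beta s_\delta.
\]
If $s_\nu$ occurs in $s_\beta s_\delta$, then $\nu_1 \le \beta_1+\delta_1$ and $\nu_1' \le \beta_1'+\delta_1'$. This gives \eqref{eq:folding}.
\end{proof}

\begin{definition}[Folding]
Let $x$ be Schur positive and homogeneous of degree $n$. To \emph{fold the columns of $x$ at $T$} is to replace each Schur function $s_\lambda$ in $x$ by the product $s_\beta s_\delta$ of Proposition~\ref{prop:folding}. To \emph{fold the rows of $x$ at $T$} is to apply $\omega$, fold the columns at $T$, and apply $\omega$ again.
\end{definition}

By Lemma~\ref{lem:preorder}, either operation replaces $x$ by a Schur positive $y$ of the same degree with $x \preceq y$.

\section{The size of projective modules} \label{sec:main}

In this section, we state the main theorem and deduce the estimates for projective modules. Recall the integer $r$ from \eqref{eq:ell}.

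\subsection{Balanced partitions}

\begin{definition}[Balanced partition]
A partition $\nu$ of $n$ is \emph{balanced} if $\nu_1+\nu_1' \le 8\sqrt{rn}$.
\end{definition}

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ with the following property. For every partition $\lambda$ of $n$, there are nonnegative integers $a_\nu$, indexed by the balanced partitions $\nu$ of $n$, such that $\sum_\nu a_\nu \le C^n$ and
\[
  [S^\lambda : D] \le \sum_\nu a_\nu [S^\nu : D] \quad \text{for every simple $H_n$-module $D$.}
\]
In particular, every simple $H_n$-module is a composition factor of a Specht module indexed by a balanced partition.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:iteration}.

\begin{lemma} \label{lem:hooks}
If $\nu$ is a balanced partition of $n$, then $f^\nu \ge 11^{-n} (n/r)^{n/2}$.
\end{lemma}

\begin{proof}
The sum of the hook lengths of $\nu$ is
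\[
  \frac12 \sum_i \nu_i^2 + \frac12 \sum_j (\nu_j')^2 \le \frac n2 (\nu_1+\nu_1') \le 4n\sqrt{rn}.
\]
By the inequality of arithmetic and geometric means, their product is at most $(4\sqrt{rn})^n$. The lemma follows from the hook length formula and the bound $n! \ge (n/2.72)^n$.
\end{proof}

\subsection{The smallest projective module}

\begin{theorem} \label{thm:smallest}
Every nonzero projective $H_n$-module $P$ satisfies
\[
  \dim P \ge 11^{-n} \left( \frac nr \right)^{n/2}.
\]
If $n \ge e-1$, there is a nonzero projective $H_n$-module $P$ with
\[
  \dim P \le 10^{n} \left( \frac n{e-1} \right)^{n/2}.
\]
\end{theorem}

Note that $r=e-1$ whenever $e \ge 3$. In that case the two bounds agree up to an exponential factor that does not depend on $\kk$ or $q$.

\begin{proof}
By Theorem~\ref{thm:main}, we have $(P:\nu) \ge 1$ for some balanced $\nu$. The lower bound follows from \eqref{eq:dimensions} and Lemma~\ref{lem:hooks}.

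For the upper bound, let $m$ be the least positive integer such that $N := (e-1)m(m+1)/2 \ge n$. The partition
\[
  \sigma = \big( (e-1)m,\ (e-1)(m-1),\ \dots,\ e-1 \big)
\]
of $N$ is an $e$-core. It is therefore the only partition in its block \cite[Chapter~5]{Mat99}, and $S^\sigma$ is simple and projective. Since $H_N$ is free over $H_n$, the restriction $P$ of $S^\sigma$ to $H_n$ is projective. As $\sigma$ has $m$ rows, $\dim P = f^\sigma \le m^N$.

The minimality of $m$ gives $(e-1)m(m-1) < 2n$. Hence
\[
  m \le 1+\sqrt{\frac{2n}{e-1}} \le \frac52 \sqrt{\frac{n}{e-1}}.
\]
Moreover, $N-n < (e-1)m$ and $m \le 2^{m-1}$, so $m^{N-n} \le 2^{(e-1)m(m-1)} \le 4^n$. Multiplying the bounds for $m^n$ and $m^{N-n}$ gives the result.
\end{proof}

\subsection{Decomposition numbers and Cartan invariants}

\begin{theorem} \label{thm:Cartan}
There is an absolute constant $C_1$ such that every projective $H_n$-module $P$ satisfies
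\[
  \frac{(\dim P)^2}{n!} \le \dim \End(P) \le \|\ch P\|^2 \le (C_1 r)^n \, \frac{(\dim P)^2}{n!}.
\]
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:dimensions}, the Cauchy--Schwarz inequality, and the identity $\sum_\lambda (f^\lambda)^2 = n!$. The second is immediate from \eqref{eq:dimensions}. For the third, Theorem~\ref{thm:main}, Lemma~\ref{lem:preorder}(4), and Lemma~\ref{lem:hooks} show that, for every $\lambda$,
\[
  (P:\lambda) \le C^n \max_{\nu \text{ balanced}} (P:\nu) \le (11C)^n \left( \frac rn \right)^{n/2} \dim P.
\]
We sum over the at most $2^n$ partitions $\lambda$ and use $n! \le n^n$. This gives the claim with $C_1 = (22C)^2$.
\end{proof}

For $e \ge 3$, the modules $S^\sigma$ in the proof of Theorem~\ref{thm:smallest} show that the factor $r^n$ cannot be removed.

\begin{conjecture} \label{conj:upper}
Suppose that $\kk$ has characteristic zero. There is a constant $B$, depending only on $e$, such that every indecomposable projective $H_n$-module has dimension at most $B^n \sqrt{n!}$.
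\end{conjecture}

\begin{remark}
For $e \ge 3$, Theorem~\ref{thm:Cartan} shows that Conjecture~\ref{conj:upper} is equivalent to the statement that decomposition numbers grow at most exponentially with $n$. We prove the conjecture only for $e=2$, in Theorem~\ref{thm:minus-one}. We do not know whether its analogue holds in positive characteristic.
\end{remark}

\section{Repeated folding} \label{sec:iteration}

In this section, we prove Theorem~\ref{thm:main}. Folding repeatedly at $T=\sqrt{rn}$ leads to balanced partitions, but it may take about $\log n$ steps, each of exponential cost. We therefore fold first at larger values of $T$, where the cost is much smaller.

Throughout, $x$ and $y$ denote Schur positive symmetric functions that are homogeneous of degree $n$. We say that $x$ \emph{has type} $(X,Y)$ if every $s_\nu$ occurring in $x$ satisfies $\nu_1 \le X$ and $\nu_1' \le Y$. Since $r \ge 2$, we have $\lceil k/r \rceil \le (k+1)/2$ for all integers $k \ge 0$. So, by \eqref{eq:folding}, folding the columns at $T$ changes the type as follows:
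\begin{equation} \label{eq:type}
  (X,Y) \longmapsto \left( X + \min \left\{ \frac{Y+1}{2},\ \frac Yr + 1 \right\},\ 2T \right).
\end{equation}
Folding the rows has the same effect with the two coordinates interchanged.

\subsection{Large diagrams}

\begin{lemma} \label{lem:large}
Let $K \ge 20$ and $L = Kr\sqrt n$. If $x$ has type $(L,L)$, then $x \preceq y$ for some $y$ of type $(0.9L,\ 0.9L)$ with
\[
  \|y\| \le (7K)^{80n/K} \|x\|.
\]
\end{lemma}

\begin{proof}
Let $T = L/20$, so that $T \ge r\sqrt n \ge \sqrt{rn}$. Folding the columns of $x$ at $T$ gives a function of type $(1.5L+0.5,\ 0.1L)$. Folding its rows at $T$ gives a function $y$ of type $(0.1L,\ 0.85L+0.75)$. Since $L \ge 40$, the function $y$ has type $(0.9L,\ 0.9L)$.

In both steps, the partitions $\beta$ given by Proposition~\ref{prop:folding} satisfy
\[
  \beta_1 \le \frac{1.5L+0.5}{r}+1 \le 2K\sqrt n, \qquad \beta_1' \le \frac{rn}{T} = \frac{20\sqrt n}{K}.
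\]
Since $\sqrt n \le A \le 2\sqrt n$, we have
\[
  \binom{\beta_1+A}{A} \le \left( 3 \left( 1+\frac{\beta_1}{A} \right) \right)^{A} \le (7K)^{2\sqrt n}.
\]
By Lemma~\ref{lem:counting}(2), each of the two steps multiplies $\|\cdot\|$ by at most $(7K)^{40n/K}$.
\end{proof}

\subsection{Small diagrams}

\begin{lemma} \label{lem:small}
If $x$ has type $(20r\sqrt n,\ 20r\sqrt n)$, then $x \preceq y$ for some $y$ that involves only balanced partitions and satisfies $\|y\| \le 3^{7n} \|x\|$.
\end{lemma}

\begin{proof}
Let $T = \sqrt{rn}$, so that $T \ge \sqrt{2n} > 1$. We fold seven times at $T$, alternately the columns and the rows, beginning with the columns. By Lemma~\ref{lem:counting}(3), each step multiplies $\|\cdot\|$ by at most $3^n$.

We have $20r\sqrt n + 20\sqrt n + 1 \le 31r\sqrt n$ and $2T + 31\sqrt n + 1 \le 25T$. So, by \eqref{eq:type}, the type is $(31r\sqrt n,\ 2T)$ after the first step and $(2T,\ 25T)$ after the second. From then on, one coordinate of the type is $2T$. If the other is $Z$, the next step replaces it by $2T+(Z+1)/2$ and interchanges the coordinates. This halves $Z-4T-1$. After five such steps,
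\[
  Z \le 4T + 1 + \frac{21}{32} T \le 6T.
\]
So every $s_\nu$ that occurs at the end satisfies $\nu_1+\nu_1' \le 8T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $j \ge 0$, let $K_j = 20(10/9)^j$ and $L_j = K_j r\sqrt n$. Choose $J$ with $L_J \ge n$, so that $s_\lambda$ has type $(L_J,L_J)$. Apply Lemma~\ref{lem:large} with $K = K_J, K_{J-1},\dots,K_1$ in turn, and then apply Lemma~\ref{lem:small}. We obtain $s_\lambda \preceq \sum_\nu a_\nu s_\nu$, where $\nu$ runs over the balanced partitions of $n$ and $\sum_\nu a_\nu \le C^n$, with
\[
  C = 3^7 \prod_{j \ge 1} (7K_j)^{80/K_j}.
\]
The product converges because the $K_j$ grow geometrically, and it does not depend on $n$, $\kk$, or $q$. This proves the first assertion. The second follows because $D^\mu$ is a composition factor of $S^\mu$. \qed

\section{The Hecke algebra at \texorpdfstring{$q=-1$}{q=-1}} \label{sec:minus-one}

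In this section, we treat the case excluded above: $\kk$ has characteristic zero and $q=-1$.

\subsection{A small projective module}

Let $V$ be a vector space with basis $a,b$. We write the basis vectors of $V^{\otimes n}$ as words. For a parameter $u$, define an operator $R$ on $V \otimes V$ by
\[
  R(aa) = u\,aa, \quad R(ab) = u\,ba, \quad R(ba) = ab + (u-1)\,ba, \quad R(bb) = -bb + aa.
\]
Then $(R-u)(R+1)=0$. This operator is one of the solutions of the braid equation in Hietarinta's classification \cite{Hie92}. Explicitly, both $R_{12}R_{23}R_{12}$ and $R_{23}R_{12}R_{23}$ are given by
\begin{align*}
  aaa &\mapsto u^3 aaa, \qquad aab \mapsto u^3 baa, \qquad aba \mapsto u^2 aba + u^2(u-1)\,baa, \\
  baa &\mapsto u\,aab + u(u-1)\,aba + u^2(u-1)\,baa, \\
  abb &\mapsto -u^2 bba + u^2 aaa, \qquad bab \mapsto -u\,bab - u(u-1)\,bba + u^2 aaa, \\
  bba &\mapsto -abb - (u-1)\,bab + (u-1)\,bba + (u^2-u+1)\,aaa, \\
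  bbb &\mapsto -bbb + aab - aba + (u^2-u+1)\,baa.
\end{align*}
So $t_i \mapsto R_{i,i+1}$ makes $V^{\otimes n}$ a module for $H_n(u)$. Let $\Pi_n$ be this module for $u=-1$.

We use the following theorem of Du \cite[Theorem~3.1]{Du92} (see also \cite{Nor19}). Over $\C$, with $q$ a primitive $e$-th root of unity, every $H_n$-module $M$ is a direct summand of the module induced from the restriction of $M$ to the parabolic subalgebra $H_e^{\otimes \lfloor n/e \rfloor}$.

\begin{proposition} \label{prop:Pi}
The $H_n(-1)$-module $\Pi_n$ is projective, and
\[
  \ch \Pi_n = z_n := \sum_{k=0}^n s_{(k)} s_{(1^{n-k})}.
\]
\end{proposition}

\begin{proof}
For $u=-1$, the operator $R+1$ has square zero, and its image is spanned by $aa$ and $ab-ba$. So $V \otimes V$ is free over $H_2 = \kk[t_1]/(t_1+1)^2$, and $\Pi_n$ is free over $H_2^{\otimes \lfloor n/2 \rfloor}$. By Du's theorem, $\Pi_n$ is projective when $\kk=\C$. It is defined over $\Q$, and projectivity is preserved and reflected by field extensions. So it is projective for every $\kk$ of characteristic zero.

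Now carry out the construction over $\kk[[h]]$, with $u=h-1$. The resulting lattice is projective, since its reduction $\Pi_n$ is. Its homomorphisms to a Specht module therefore form a free $\kk[[h]]$-module, compatibly with base change. So $(\Pi_n:\lambda)$ can be computed over $\kk((h))$, where the Hecke algebra is semisimple. Filter $V^{\otimes n}$ by the number of letters $b$ in a word. The layer with $n-k$ such letters has dimension $\binom nk$ and is generated by $a^k b^{n-k}$. It is therefore induced from $S^{(k)} \otimes S^{(1^{n-k})}$, and the formula follows.
\end{proof}

\subsection{An upper bound for decomposition numbers}

\begin{theorem} \label{thm:minus-one}
In characteristic zero, $H_n(-1)$ has a projective module of dimension $2^n$. Moreover, every indecomposable projective $H_n(-1)$-module $P$ satisfies $\|\ch P\| \le 64^n$. In particular, all decomposition numbers are at most $64^n$, and $\dim P \le 64^n \sqrt{n!}$.
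\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:Pi}. For a partition $\nu$ of $n$ into distinct parts, let $\Pi_\nu$ be the induction product of the modules $\Pi_{\nu_i}$. It is projective, with $\ch \Pi_\nu = z_\nu := \prod_i z_{\nu_i}$. The $z_k$ are the one-row Schur $Q$-functions, and these products $z_\nu$ are linearly independent \cite[III.8]{Mac95}. Their number is the number of $2$-regular partitions of $n$, which is the number of indecomposable projective modules. It follows that each indecomposable projective module $P$ is a summand of some $\Pi_\nu$.

By Lemma~\ref{lem:counting}(1), in degrees at most $n$, multiplication by $z_k$ increases $\|\cdot\|$ by a factor of at most
\[
  \sum_{j=0}^k \binom{j+A}{A} \binom{k-j+A}{A} \le (k+1)\,2^{k+2A} \le 4^{k+A}.
\]
As $\nu$ has at most $A$ parts, $\|\ch P\| \le \|z_\nu\| \le 4^{n+A^2} \le 64^n$. The last assertion follows from \eqref{eq:dimensions}, since $f^\lambda \le \sqrt{n!}$.
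\end{proof}

\begin{remark}
Over $\C$, this construction has no analogue for $e \ge 3$. Suppose that a solution of the braid and Hecke relations on a nonzero finite dimensional space $V$ made $V^{\otimes e}$ a projective $H_e$-module. By Du's theorem, $V^{\otimes n}$ would be projective for all $n$, contradicting Theorem~\ref{thm:smallest}.
\end{remark}

\section{Modules for finite groups} \label{sec:groups}

In this section, $\kk$ is an algebraically closed field of characteristic $p>0$.

\subsection{Symmetric and alternating groups}

Take $q=1$. Then $r=p-1$ for odd $p$, and $r=3$ for $p=2$. In both cases $r \le 3p/2$ and $e-1 \ge p/2$.

\begin{corollary} \label{cor:symmetric}
Every nonzero projective $\kk[S_n]$-module has dimension at least $15^{-n}(n/p)^{n/2}$. If $p \le n$, there is one of dimension at most $15^n (n/p)^{n/2}$. The same statements hold for the alternating group, with the lower bound halved.
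\end{corollary}

\begin{proof}
The statements for $S_n$ follow from Theorem~\ref{thm:smallest}. Induction and restriction preserve projectivity, which gives the statements for the alternating group.
\end{proof}

\begin{corollary}
There is an absolute constant $C_2$ such that the ordinary character $\Psi$ of any projective $\kk[S_n]$-module satisfies
\[
  \sum_{g \in S_n} |\Psi(g)|^2 \le (C_2 p)^n \, \Psi(1)^2.
\]
\end{corollary}

\begin{proof}
If $P$ is the module, the left side equals $n! \dim \End(P)$. Apply Theorem~\ref{thm:Cartan}.
\end{proof}

The lower bound also constrains modules that are not projective.

\begin{corollary}
Let $M$ be an indecomposable $\kk[S_n]$-module with vertex $Q$. If $Q$ fixes exactly $k \ge 1$ of the points $1,\dots,n$, then $\dim M \ge 15^{-k} (k/p)^{k/2}$.
\end{corollary}

\begin{proof}
The normalizer $N$ of $Q$ in $S_n$ contains the symmetric group $S_k$ on the fixed points. The Green correspondent of $M$ is a nonzero summand of the restriction of $M$ to $N$, and is relatively $Q$-projective. Since $Q$ is normal in $N$ and meets $S_k$ trivially, the Mackey formula shows that this summand is projective over $\kk[S_k]$. Now apply Corollary~\ref{cor:symmetric}.
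\end{proof}

\subsection{Finite general linear groups}

Let $q$ be a prime power not divisible by $p$, and define $r$ from the image of $q$ in $\kk$ as in \eqref{eq:ell}. Let $G = GL_n(\F_q)$, and let $M$ be the permutation module of $G$ over $\kk$ on the complete flags in $\F_q^n$. The corresponding complex representation contains the trivial representation exactly once.

\begin{corollary}
Every simple quotient $L$ of $M$, and in particular the trivial module, occurs at least $11^{-n}(n/r)^{n/2}$ times as a composition factor of $M$.
\end{corollary}

\begin{proof}
By Iwahori's theorem, $\End_G(M) \cong H_n(q)$. Every indecomposable summand of $M$ has a simple head \cite[Chapter~1]{CE04}. Choose such a summand $Y$ with head $L$. The projective cover $P_L$ of $L$ maps onto $Y$, so
\[
  [M:L] = \dim \Hom_G(P_L,M) \ge \dim \Hom_G(Y,M).
\]
The space $\Hom_G(Y,M)$ is a nonzero projective $\End_G(M)$-module, and Theorem~\ref{thm:smallest} applies to it.
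\end{proof}

\end{document}
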